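\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\sm}{\mathrm{sum}}
\newcommand{\pr}{\mathrm{prod}}
\newcommand{\pw}{\mathrm{pow}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ag}{\mathrm{Ag}}

\begin{document}

\title[Trace Equivalence modulo XOR and Diffie--Hellman]
{Deciding Trace Equivalence modulo Exclusive-Or\\ and Diffie--Hellman
Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
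We study trace equivalence of cryptographic protocols with a bounded number of
sessions. This is the usual way of expressing anonymity and unlinkability. It
is known to be decidable for subterm convergent primitives, but the question
has remained open when exclusive-or or Diffie--Hellman exponentiation is added
to them. We show that it is decidable in the presence of both operators and of
any subterm convergent rewrite system, for protocols that may be
nondeterministic and may test disequalities. The procedure has two levels. At
the structural level, every necessary step of the intruder is charged to a
value determined by the protocol, which bounds the number of steps. The integer
exponents left undetermined satisfy polynomial equations; we show that these
can be made linear, and pass them to a solver for integer arithmetic. The
problem is coNP-complete for protocols given as sets of symbolic runs, and is
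in coNEXPTIME for replication-free processes of the applied pi calculus.
\end{abstract}

\keywords{Trace equivalence, Exclusive-or, Diffie--Hellman, Protocol}

\maketitle

\section{Introduction}

Many security goals say that an intruder cannot tell two situations apart. For
a simple case, take a radio tag with a secret key $\kappa$, which sends a fresh
nonce $r$, receives a challenge $x$, and answers with a hash:
\[
  \outp(r);\ \inp(x);\ \outp(h(x\oplus r,\kappa)).
\]
Two sessions of one tag should look like sessions of two different tags. If
$\oplus$ is exclusive-or (XOR), they do not. The intruder returns $r$ as the
challenge, and the tag answers $h(0,\kappa)$ every time. No secret is
disclosed, and the attack is invisible if $\oplus$ is treated as a free symbol.

A richer example is Diffie--Hellman exponentiation, where exponents are
multiplied in an Abelian group. An intruder who knows $a$, $b$ and $g$ can
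form $\exp(g,a^pb^q)$ for all integers $p,q$. So even a bound on the number of
its operations leaves infinitely many behaviours to examine.

Indistinguishability against an active intruder is formalized as \emph{trace
equivalence}. For a bounded number of sessions it is well understood when the
primitives form a subterm convergent rewrite system. Baudet~\cite{Bau05}
decided the equivalence of two constraint systems, and Chevalier and
Rusinowitch~\cite{CR12} gave another proof. Cheval, Kremer and
Rakotonirina~\cite{CKR18} treated nondeterministic processes with else branches,
and proved coNEXPTIME-completeness for subterm destructor systems. Less is known
for the algebraic operators. Reachability is decidable with
XOR~\cite{CKRT03a,CS03} and with exponentiation~\cite{CKRT03b}. Equivalence
against a passive intruder is decidable for XOR combined with other
primitives~\cite{CD12}. For an active intruder, Delaune, Kremer and
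Pasaila~\cite{DKP12} decide the equivalence of constraint systems when the
signature is that of a group theory alone, with no encryption, pairing or
hashing. The procedure of Baelde, Delaune, Gazeau and Kremer~\cite{BDGK17}
handles XOR together with such primitives, but has no guarantee of termination;
nor has the Tamarin prover~\cite{BDS15}. To our knowledge, decidability has
remained open for each of the two operators in combination with the standard
primitives (cf.\ the surveys \cite{DH17,CKR20}). We prove it for both at once.

Our method resembles the procedure of Anantharaman, Bouchard, Narendran and
Rusinowitch~\cite{ABNR14} for unification modulo cipher block chaining, which
works on two levels. Its structural rules may create fresh variables, but these
fall into equivalence classes whose number never exceeds that of the input, and
this bounds the work polynomially. The remaining equations between elements go
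to a black-box solver for the algebraic theory. That paper does not treat
equivalence of protocols. We borrow two
ideas from protocol analysis. Shrinking an attack by replacing a message that the protocol
never inspects goes back to Rusinowitch and Turuani~\cite{RT03}, and is used for
equivalence in~\cite{CR12}. Removing the intruder's own inputs from the outputs,
so as to obtain linear equations, is an idea of~\cite{DKP12}. The difficulty
here is that one intruder program runs against many executions, in which it
computes different messages. We overcome it by following each execution only
until the intruder can first tell it from a reference execution. Up to that
point the two satisfy the same relations, and both ideas can be applied to all
executions simultaneously.

Section~\ref{prelim} defines messages, protocols and the problem.
Section~\ref{structure} is the structural level: it bounds the number of
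operations of the intruder. Section~\ref{elements} is the element level: it
turns the choice of exponents into a linear problem. In Section~\ref{solving} we
assemble the algorithm, determine the complexity, and work through an example.
Two technical lemmas on messages are proved in the appendices.

\section{Notation and Preliminaries}\label{prelim}

Let $\Sigma_0$ be a finite signature, each symbol of which is public or private,
and let $R$ be a finite convergent rewrite system over $\Sigma_0$. We assume
that $R$ is a \emph{subterm} system: in each rule $l\to r$, the term $r$ is a
proper subterm of $l$, or a ground term in normal form. Pairing, encryption,
signatures and hashing are described in this way. We add the public symbols
$\oplus$, $0$, $\cdot$, ${}^{-1}$, $1$ and $\exp$. The theory $\E$ consists of
$R$, the associativity and commutativity of $\oplus$ and of $\cdot$, and
\begin{gather*}
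 x\oplus 0=x,\qquad x\oplus x=0,\qquad x\cdot 1=x,\qquad x\cdot x^{-1}=1,\\
 \exp(\exp(x,y),z)=\exp(x,y\cdot z),\qquad \exp(x,1)=x .
\end{gather*}
Terms may also contain secret \emph{names} and public \emph{constants}. There
are infinitely many of each, and they do not belong to $\Sigma_0$.

We work with normal forms, called \emph{messages}. They are of five
\emph{kinds}, defined by a common induction:
\begin{itemize}
\item an \emph{atom} is a name or a constant;
\item an \emph{application} is a formal expression $f\langle
  a_1,\dots,a_p\rangle$, with $f\in\Sigma_0$ and messages $a_i$, which is not an
  instance of a left-hand side of $R$;
\item a \emph{sum} is a finite set of messages that are not sums, of cardinality
  other than one;
\item a \emph{product} is a formal product $a_1^{z_1}\cdots a_p^{z_p}$ of
  distinct messages that are not products, with nonzero integers $z_i$, taken up
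  to order and not of the form $a_1^1$;
\item a \emph{power} is a formal expression $b\uparrow u$, where $b$ is a message
  that is not a power, and $u$ is a message other than the empty product $1$.
\end{itemize}
The \emph{summands} of a sum are its members, and the \emph{factors} of a product
are the $a_i$. A message that is not a sum is its own only summand, and likewise
for factors. With the convention $b\uparrow1=b$, every message is uniquely
$b\uparrow u$ with $b$ not a power; we call $b$ its \emph{base} and $u$ its
\emph{exponent}. The set $\M$ of messages is the free $\E$-algebra over the atoms
(Lemma~A, \emph{Appendix-1}). In particular $(\M,\oplus)$ is a $\Z_2$-vector
space with the non-sums as a basis, and $(\M,\cdot)$ is a free Abelian group with
the non-products as a basis.

The \emph{components} of an application are its arguments, those of a sum are its
summands, and those of a product are its factors. The components of a power are
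its base and the \emph{factors} of its exponent. Atoms have no components. A set
of messages is \emph{closed} if it contains the components of its members.

An \emph{operation} has one of the forms
\[
 f(a_1,\dots,a_p),\qquad a_1\oplus\dots\oplus a_p,\qquad
 a_1^{z_1}\cdots a_p^{z_p},\qquad \exp(a_0,\ a_1^{z_1}\cdots a_p^{z_p}),
\]
with $f\in\Sigma_0$, $p\ge0$ and $z_i\in\Z$. An argument with $z_i=0$ is regarded
as absent. Each function symbol performs an operation. The \emph{own kind} of
these four forms is application, sum, product and power, respectively. An
operation of the first form \emph{reduces} if a rule of $R$ applies at its root.

\begin{lem}\label{onestep}
Let $V$ be a closed set that contains the ground right-hand sides of $R$, and let
$a$ be the result of an operation on members of $V$. Then $V\cup\{a\}$ is closed.
If $a\notin V$, the operation does not reduce, and $a$ is of its own kind.
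\end{lem}
\begin{proof}
If the operation reduces, then $a$ is a ground right-hand side, an argument, or
an iterated component of an argument; so $a\in V$. If it has the first form and
does not reduce, then $a$ is an application whose components are the arguments.
For the second form, the summands of $a$ are among the summands of the arguments,
and so lie in $V$. If $a$ is not a sum, it is one of them. The third form is
treated in the same way. For the last form, the base of $a$ is the base of $a_0$,
and the factors of its exponent are among those of the exponent of $a_0$ and of
$a_1,\dots,a_p$. All of these lie in $V$. If $a$ is not a power, it equals its
base.
\end{proof}

A \emph{run} is a finite sequence of actions
\[
 \inp_d(x),\qquad \outp_d(t),\qquad [s=t],\qquad [s\ne t],
\]
where $d$ is a channel label and $s,t$ are terms. Each variable is bound by
exactly one input, which precedes its other occurrences. Inputs and outputs are
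the \emph{visible} actions; their directions and channel labels form the
\emph{label sequence} of the run. A \emph{protocol} is a finite set of runs.

A \emph{recipe} is a term built from public symbols, constants and \emph{handles}
$w_1,w_2,\dots$, where $w_j$ stands for the $j$th output. Suppose each input of a
run is given a recipe that mentions only earlier outputs. Then every term of the
run gets a value in $\M$. The run \emph{accepts} the recipes if all its tests
succeed, and the list of its output values is its \emph{frame}. Two frames of
equal length are \emph{statically equivalent} if the same pairs of recipes have
equal values in both.

\begin{defi}
We write $\PP\sqsubseteq\QQ$ if, whenever a run of $\PP$ accepts a list of
recipes, some run of $\QQ$ with the same label sequence accepts that list and
yields a statically equivalent frame. The protocols are \emph{trace equivalent}
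if $\PP\sqsubseteq\QQ$ and $\QQ\sqsubseteq\PP$.
\end{defi}

This is the usual symbolic presentation of bounded protocols
\cite{CCD13,CCCK16}. A replication-free process of the applied pi
calculus~\cite{AF01} is brought into this form by renaming its restricted names
apart and listing its interleavings, with all their prefixes. Each branch of a
conditional contributes a test, and each internal communication a substitution.
This gives exponentially many runs, each of polynomial size when terms are
written as dags.

The input to our problem consists of $\Sigma_0$, $R$, $\PP$ and $\QQ$; the terms
of the runs may be written as dags. We let $N$ be the size of $\Sigma_0$ and $R$
(with arities in unary), plus the largest number of actions and distinct subterms
in one run.

\section{The Structural Level: Short Intruder Programs}\label{structure}

Fix a run $\rho_0\in\PP$, and let $\rho_1,\dots,\rho_k$ be the runs of $\QQ$ with
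the same label sequence. We say ``run $e$'' for $\rho_e$. A
\emph{counterexample} is a list of recipes accepted by run $0$ such that each
other run rejects it or yields a frame that is not statically equivalent to that
of run $0$.

\subsection{Programs and Witnesses}

A \emph{program} builds a list of \emph{nodes} $\nu_1,\nu_2,\dots$. At time $0$
the nodes are finitely many distinct constants, including all those that occur in
the runs. At each of the times $1,2,\dots$ one instruction is executed, which
does one of the following:
\begin{itemize}
\item it sends an existing node as the next input;
\item it receives the next output as a new node;
\item it creates a \emph{computed} node, by an operation on existing nodes that
  uses no private symbol.
\end{itemize}
The sending and receiving instructions must follow the common label sequence.
According to the own kind of its operation, a computed node is an application
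node, a sum node, a product node or a power node.

A program can be executed against each run, whatever the outcomes of the tests. A
test is performed at the time of the last visible action before it, or at time
$0$ if there is none. We write $\nu_i^e$ for the value of $\nu_i$ in run $e$.

The \emph{steps} of run $e$ record this execution. They begin with the constants
of the program, the names of $\rho_e$, and the subterms of the ground right-hand
sides of $R$. Then come, in chronological order, the computed nodes and the
compound subterms of $\rho_e$, each after its arguments. An input variable or a
received node is just another name for the step that was sent or output. Thus
every step is an atom or an operation on earlier steps. By Lemma~\ref{onestep},
the values of any initial segment of the steps form a closed set.

\begin{defi}
A \emph{relation} of run $e$ is an integer vector $(z_i)$ such that
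$\prod_i(\nu_i^e)^{z_i}=1$. Run $e$ \emph{agrees} with run $0$ at time $t$ if the
two have the same relations on the nodes that exist at that time. Otherwise, a
relation of just one of the two is said to \emph{separate} them.

For $e\ge1$, the \emph{exit time} $T_e$ is the first time at which a test of run
$e$ fails or run $e$ does not agree with run $0$. We put $T_0=\infty$. A program
is a \emph{witness} if all tests of run $0$ succeed and every run $e\geq1$ has an
exit time.
\end{defi}

An equality between two nodes is a relation. So runs that agree satisfy the same
equalities between nodes.

\begin{lem}\label{witness}
A counterexample exists if and only if a witness exists.
\end{lem}
\begin{proof}
Given a counterexample, choose for each accepting run $e\ge1$ two recipes that are
equal in exactly one of the frames of runs $0$ and $e$. Let the program compute
the subterms of each input recipe just before sending it, and the subterms of the
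chosen pairs at the end. This is a witness. Conversely, every node of a program is
denoted by a recipe over the outputs received up to its creation. The recipes of
the nodes sent by a witness form a counterexample, since a separating relation is
an equality of recipes that holds in just one of two frames.
\end{proof}

\subsection{Bounding the Number of Computed Nodes}

\begin{prop}\label{short}
If a witness exists, there is one with at most
\[
 B=k+(k+1)\bigl(N+k+(k+2N)N\bigr)
\]
computed nodes.
\end{prop}
\begin{proof}
Take a witness with as few computed nodes as possible. Call a computed node
\emph{regular} if its time of creation is not the exit time of any run. At most
$k$ computed nodes are not regular.

\smallskip
\emph{Step 1: flattening.} We may assume that
\begin{itemize}
\item no sum node is an argument of a sum node;
\item no product node is an argument of a product node, or one of the arguments
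  $a_1,\dots,a_p$ of a power node;
\item no power node is the argument $a_0$ of a power node.
\end{itemize}
Indeed, going through the program in order, we can substitute the definition of
an offending argument and apply the equations of $\E$. This changes neither the
number of nodes nor any value in any run.

\smallskip
\emph{Step 2: regular nodes have new values.} Let $\nu$ be regular and created at
time $t$. We claim that in every run $e$ with $T_e>t$, it differs from all earlier
nodes. Suppose that it equals an earlier node $\nu'$ in one such run. All these
runs agree with run $0$ at time $t$, so the equality holds in all of them. Delete
$\nu$ and use $\nu'$ in its place, also in separating relations. The runs with
$T_e>t$, among them run $0$, keep all their values. A run with $T_e<t$ has exited
before the change. We obtain a witness with fewer computed nodes, a contradiction.

\smallskip
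\emph{Step 3: charging nodes to the protocol.} Consider a run $e$ up to time
$T_e$. Let $S_e$ consist of its names, the subterms of the ground right-hand
sides of $R$, and the values of all subterms, variables included, of the actions
performed by that time. Then $|S_e|\le N$. By Step~2, a regular node whose value
is outside $S_e$ differs from all earlier steps. By Lemma~\ref{onestep}, its
operation does not reduce and its value is of its own kind. At most $N$ regular
nodes have a value in $S_e$, again by Step~2. So at most $k+N$ computed nodes
reduce, and at most $k+2N$ steps reduce in all.

Let $G_e$ consist of the following messages, still taken up to time $T_e$:
\begin{itemize}
\item the members of $S_e$;
\item the values of the computed nodes that are not regular;
\item for each step that reduces, the messages $l'\theta$, where $l\to r$ is a
  rule that applies, $\theta$ is the matching substitution, and $l'$ ranges over
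  the proper non-variable subterms of $l$. (One rule is chosen for each step.)
\end{itemize}
Then $|G_e|\le N+k+(k+2N)N$. By Step~2, at most $|G_e|$ regular nodes created
before $T_e$ have their value in $G_e$. Suppose that there are more than $B$
computed nodes. Then some regular node $\nu$, created at a time $t$, has a value
$m_e\notin G_e$ in every run $e$ with $T_e>t$.

\smallskip
\emph{Step 4: replacing $\nu$.} Add a fresh constant $c$ to the program, delete
$\nu$, and use $c$ in its place. We show that the result is a witness, which
contradicts minimality. Nothing changes for the runs with $T_e<t$.

Let $T_e>t$, and consider the old execution of run $e$ up to time $T_e$. By
Step~3, the message $m_e$ is of the own kind of $\nu$. Moreover, $\nu$ is the only
step with this value. This holds for earlier steps by Step~3, for later regular
nodes by Step~2, and for all other steps because their values lie in $G_e$. No
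input variable or received node has the value $m_e$ either. Hence an argument with
the value $m_e$ can only be $\nu$ itself, used by a computed node.

Let $\delta_e$ be the injective map of Lemma~B (\emph{Appendix-2}), which replaces
the component $m_e$ by $c$. The conditions of part~(iii) of that lemma hold at
each operation other than $\nu$: its result is not $m_e$; conditions (a) and (b)
hold by Step~1; and (c) holds because $m_e\notin G_e$. By induction on the steps,
the new value of each step up to time $T_e$ is the image under $\delta_e$ of its
old value. Since $\delta_e$ is injective, all tests up to that time keep their
outcomes. In particular, run $0$ still passes all its tests, and a run that exited
by a failed test still fails it.

Finally, let run $e\geq 1$, with $T_e>t$, have exited by a separating relation. By
substituting definitions, we may assume that the relation involves no product
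node. Part~(ii) of Lemma~B then applies to $\delta_0$ and to $\delta_e$. So the
same vector, with $c$ for $\nu$, separates the two runs in the new program.
\end{proof}

\section{The Element Level: Linear Equations}\label{elements}

Two things are still unbounded: the number of constants, and the integers in the
product and power nodes. To deal with them, we describe an execution by the
equalities between its steps.

\subsection{Partitions of the Steps}

Let $\Pi$ be any partition of the steps of one run up to some time. We call it
\emph{true} if two steps lie in the same class exactly when they have the same
value. The \emph{kind} of a class is ``atom'' if its first step is an atom, and
is otherwise the own kind of its first step. We use vectors indexed by the
classes, and write $[C]$ for the unit vector of the class $C$.

To each class $C$ we attach a vector $\sm(C)$ over $\Z_2$, a vector $\pr(C)$ over
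$\Z$, and a pair $\pw(C)$ formed of a class and a vector over $\Z$. By default
these are $[C]$, $[C]$ and $(C,0)$. If $C$ is of kind sum, product or power, the
corresponding one of the three is instead the datum of its first step. The datum
of a step $s$ whose arguments lie in the classes $C_i$ is
\begin{align*}
 \sm(s)&=\textstyle\sum_{i=1}^p\sm(C_i) &&\text{if its own kind is sum,}\\
 \pr(s)&=\textstyle\sum_{i=1}^p z_i\,\pr(C_i) &&\text{if its own kind is product,}\\
 \pw(s)&=\textstyle\bigl(C',\ u+\sum_{i=1}^p z_i\,\pr(C_i)\bigr)
   &&\text{if its own kind is power and }\pw(C_0)=(C',u).
\end{align*}
These definitions proceed by recursion on the steps, whether or not $\Pi$ is true.

A class of kind application has the symbol and the argument classes of its first
step. Terms over $\Sigma_0$ can therefore be matched against classes, in
polynomial time. For a step $s$ with a symbol from $\Sigma_0$, we say that $s$
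\emph{designates} a class $C$ in the following cases. If a rule matches $s$, take
the first such rule; then $C$ is the class matched by its right-hand side (the
class of that term, if it is ground). If no rule matches, $C$ is a class of kind
application with the same symbol and argument classes as $s$.

\begin{lem}\label{partition}
The partition $\Pi$ is true if and only if distinct atoms lie in distinct classes
and, for every other step $s$ and every class $C$ with a member before $s$, we
have $s\in C$ exactly when
\[
 s\text{ designates }C,\qquad \sm(s)=\sm(C),\qquad \pr(s)=\pr(C),\qquad
 \text{or}\quad\pw(s)=\pw(C),
\]
according to the own kind of $s$. In that case $\sm(C)$, $\pr(C)$ and $\pw(C)$
give the summands, the factorization, and the base and exponent of the value of
$C$.
\end{lem}
\begin{proof}
We use induction on the steps. Suppose that $\Pi$ is true on the steps before $s$.
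The first step of each class met so far has a new value. By Lemma~\ref{onestep},
that value has the kind of the class and its components are values of earlier
classes. So the data of these classes describe their values as stated, and
matching against classes is matching against messages. The datum of $s$ then
describes the value of $s$, by the definition of the operations. Decompositions
into summands, into factors, and into base and exponent are unique. Hence the
displayed condition says exactly that $s$ has the value of $C$.
\end{proof}

\begin{lem}\label{constants}
If a witness exists, there is one with at most $B$ computed nodes and at most $B'$
constants, where $B'$ is a fixed polynomial in $k$ and $N$.
\end{lem}
\begin{proof}
Take the witness of Proposition~\ref{short}, and let $\Pi_e$ be the true partition
of run $e$ up to time $T_e$. Fix a separating relation for each run that exits by
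disagreement. Call a constant \emph{idle} if it does not occur in the runs, is
never sent, is neither an argument of an application node nor the argument $a_0$
of a power node, and is alone in its class in every $\Pi_e$. Each run has at most
$B+N$ steps that are not atoms, so only polynomially many constants are not idle.
An idle constant enters the data of the other steps only as a coordinate, through
the sum, product and power nodes that mention it.

For each $e$, consider the polynomially many vectors attached to the steps other
than idle constants, and to their classes. We \emph{reserve} some coordinates:
\begin{itemize}
\item for any two different such vectors over the same ring, one coordinate at
  which they differ;
\item for each such vector, two coordinates of its support, or the whole support
  if it is smaller;
\item for each separating relation $(z_i)$, one coordinate in the support of
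  $\sum_i z_i\,\pr(\nu_i)$, in the run where this vector is not zero. Here
  $\pr(\nu_i)$ is the vector of the class of $\nu_i$.
\end{itemize}
Now delete every idle constant that is reserved in no run from the list of
constants, the instructions, the partitions and the relations. Polynomially many
constants remain. By induction on the steps, each vector loses the deleted
coordinates and is otherwise unchanged. Equal vectors stay equal, and different
vectors stay different. The vector of a sum or product step cannot become the
unit vector of a remaining idle constant, since a support of size at least two
keeps at least two elements, and a smaller support is intact. By
Lemma~\ref{partition}, the partitions are still true. So all tests keep their
outcomes, and the relations still separate.
\end{proof}

\subsection{Making the Equations Linear}

A \emph{skeleton} is a program from which the integers $z_i$ of the product and
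power nodes have been omitted. Fix a skeleton, times $T_1,\dots,T_k$, and for each
$e$ an arbitrary partition $\Pi_e$ of the steps of run $e$ up to time $T_e$, with
$T_0=\infty$. Let $n_e$ be the number of nodes that exist at time $T_e$.

We identify $\Z^j$ with the span of the first $j$ unit vectors
$\varepsilon_1,\dots,\varepsilon_j$ of $\Z^{n_0}$. The omitted integers of a
product or power node $\nu_i$ form an unknown vector $Z_i\in\Z^{i-1}$. Below, the
index $i$ ranges over these nodes only. For a choice of the $Z_i$, let $\ev_e$ be
the linear map on $\Z^{n_e}$ that sends $\varepsilon_j$ to the vector $\pr$ of the
class of $\nu_j$ in $\Pi_e$. Put
\[
 X_i^e=\ev_e(Z_i),
\]
and let $\Ag_e(j)$ be the statement that $\ev_e$ and $\ev_0$ have the same kernel
on $\Z^j$; it holds trivially for $j\le0$. If $\Pi_0$ and $\Pi_e$ are true,
$\Ag_e(j)$ says that the two runs have the same relations on the first $j$ nodes.

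In the datum of $\nu_i$, the sum weighted by the unknown integers is exactly
$X_i^e$. In every other product or power step the weights are $\pm1$. So each
integer vector attached to a step or a class of $\Pi_e$ has the form
$b+\sum_i a_iX_i^e$, where the vector $b$ and the integers $a_i$ do not depend on
the $Z_i$. They are obtained by polynomially many additions and subtractions, and
hence in polynomial time. Only nodes created no later than the step can occur. In
particular,
\begin{equation}\label{affine}
 \ev_e(\varepsilon_j)=b_j^e+\sum_{i\le j}a_{ji}^e\,X_i^e .
\end{equation}
The kinds, the vectors $\sm$, the bases and the designated classes do not depend
on the $Z_i$ at all. Thus the conditions of Lemma~\ref{partition} for $\Pi_e$
amount to a direct check, together with polynomially many equations of the form
\begin{equation}\label{assertion}
 b+\sum_i a_iX_i^e=0
\end{equation}
and negations of such equations. By \eqref{affine}, these equations are polynomial
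in the $Z_i$, and their degree need not be bounded. Agreement is what makes them
linear.

We use two classical facts. Given an integer matrix and an integer vector, one can
compute in polynomial time a basis of the integer kernel of the matrix, and an
integer preimage of the vector if there is one~\cite{KB79}. Satisfiability over
$\Z$ of Boolean combinations of linear equations is in NP~\cite{Pap81}.

\begin{prop}\label{linear}
Given these data and a set $D\subseteq\{1,\dots,k\}$, one can compute in
polynomial time a Boolean combination $\Psi$ of linear equations that is
satisfiable over $\Z$ if and only if the $Z_i$ can be chosen so that
\begin{enumerate}
\item every $\Pi_e$ is true;
\item $\Ag_e(n_e-1)$ holds for every $e\ge1$;
\item $\Ag_e(n_e)$ fails for every $e\in D$.
\end{enumerate}
\end{prop}
\begin{proof}
We express everything in terms of the vectors $X_i^0$ of run $0$. For any choice
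of the $Z_i$, put
\[
 U_j^e=\varepsilon_j-\sum_{i\le j}a_{ji}^e\,Z_i\qquad(j\le n_e).
\]
Since $Z_i\in\Z^{i-1}$, the vectors $U_1^e,\dots,U_j^e$ form a basis of $\Z^j$. By
\eqref{affine}, we have $\ev_e(U_j^e)=b_j^e$. This has two consequences.
\begin{itemize}
\item The image $\ev_e(\Z^j)$ is the lattice $L_j^e$ generated by
  $b_1^e,\dots,b_j^e$. It does not depend on the $Z_i$.
\item The kernel of $\ev_e$ on $\Z^j$ is generated by the vectors
  $\sum_{h\le j}\lambda_hU_h^e$, where $\lambda$ ranges over a basis of the integer
  solutions of $\sum_{h\le j}\lambda_hb_h^e=0$. This basis does not depend on the
  $Z_i$ either.
\end{itemize}

\emph{The unknowns.} The restriction of $\ev_0$ to $\Z^{i-1}$ depends only on the
$Z_{i'}$ with $i'<i$. Choosing the $Z_i$ one after the other, we see that the
possible tuples $(X_i^0)$ are exactly those with $X_i^0\in L_{i-1}^0$ for all $i$.
We therefore write $X_i^0=\sum_{h<i}y_{ih}b_h^0$, and take the integers $y_{ih}$
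as the unknowns of $\Psi$. Equations \eqref{assertion} with $e=0$ are linear in
them.

\smallskip
\emph{Transferring an equation.} Let $e\ge1$, and assume $\Ag_e(j)$. Consider an
equation \eqref{assertion} that involves only indices $i\le j+1$, so that its
$Z_i$ lie in $\Z^j$. If $b\notin L_j^e$, the equation is false. Otherwise, compute
integers $\lambda_h$ with $b=\sum_{h\le j}\lambda_hb_h^e$. The equation then says
that $\ev_e(Y)=0$, where
\[
 Y=\sum_{h\le j}\lambda_hU_h^e+\sum_i a_iZ_i\ \in\ \Z^j .
\]
By $\Ag_e(j)$, it is equivalent to $\ev_0(Y)=0$. Now $Y$ is a combination of the
$\varepsilon_h$ and the $Z_i$ with \emph{known} integer coefficients. By
\eqref{affine} for run $0$, the equation $\ev_0(Y)=0$ is thus linear in the
$X_i^0$.

\smallskip
\emph{Expressing agreement.} Assume $\Ag_e(j-1)$, where $1\le j\le n_e$. Then
$\Ag_e(j)$ holds if and only if $\ev_0$ vanishes on the generators of the kernel
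of $\ev_e$ on $\Z^j$, and $\ev_e$ vanishes on the generators of the kernel of
$\ev_0$ on $\Z^j$. Each generator is a known combination of the $\varepsilon_h$
and $Z_i$ with $h,i\le j$. So the conditions of the first sort are linear in the
$X_i^0$. By \eqref{affine}, those of the second sort are equations
\eqref{assertion} with indices $i\le j$, and they can be transferred using
$\Ag_e(j-1)$. We obtain a conjunction $\Gamma_{e,j}$ of linear equations that is
equivalent to $\Ag_e(j)$ whenever $\Ag_e(j-1)$ holds.

\smallskip
By induction on $j$, condition (2) is equivalent to the conjunction of the
$\Gamma_{e,j}$ with $e\geq1$ and $j<n_e$. Assume that it holds. Then (3) is
equivalent to the conjunction of the $\neg\Gamma_{e,n_e}$ for $e\in D$. The
conditions of Lemma~\ref{partition} for $\Pi_e$ involve only indices $i\le n_e$.
For $e\ge1$ they can therefore be transferred using $\Ag_e(n_e-1)$, and this
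expresses (1). Let $\Psi$ be the conjunction of all these formulas, or
\emph{false} if one of the direct checks fails. Each equation is computed from the
forms \eqref{affine} and \eqref{assertion} with at most one kernel computation and
one transfer. So the whole construction takes polynomial time.
\end{proof}

\section{Solving an Equivalence Problem}\label{solving}

The two levels combine into a nondeterministic algorithm that searches for a
failure of inclusion.

\medskip\noindent
\textbf{The Algorithm $\A$.} Input: $\Sigma_0$, $R$, and protocols $\PP$ and $\QQ$.
\begin{enumerate}
\item Guess $\rho_0\in\PP$, and list the runs $\rho_1,\dots,\rho_k$ of $\QQ$ with
  the same label sequence.
\item Guess a skeleton with at most $B$ computed nodes and $B'$ constants, times
  $T_1,\dots,T_k$, and partitions $\Pi_0,\dots,\Pi_k$.
\item Read the outcomes of the tests off the partitions. Reject if a test of
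  $\rho_0$ fails. Let $D$ be the set of $e\ge1$ such that no test of $\rho_e$
  fails by time $T_e$.
\item Compute the formula $\Psi$ of Proposition~\ref{linear}, and pass it to a
  solver for linear integer arithmetic. Accept if $\Psi$ is satisfiable.
\end{enumerate}

\begin{prop}\label{correct}
Some execution of $\A$ accepts if and only if $\PP\not\sqsubseteq\QQ$.
\end{prop}
\begin{proof}
Suppose that $\A$ accepts, and complete the skeleton with vectors $Z_i$ given by
Proposition~\ref{linear}. The partitions are true, so all tests of run $0$
succeed. A run $e\geq 1$ outside $D$ fails a test, and a run in $D$ disagrees with
run $0$. The program is thus a witness, and Lemma~\ref{witness} gives a
counterexample.

Conversely, suppose that some $\rho_0$ has a counterexample. By
Lemmas~\ref{witness} and~\ref{constants}, there is a witness within the bounds $B$
and $B'$. The choice of the constants that do not occur in the runs is immaterial.
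Let $\A$ guess the skeleton of this witness, its exit times, and the true
partitions. Run $e$ agrees with run $0$ before time $T_e$, and each instruction
creates at most one node; so $\Ag_e(n_e-1)$ holds. (If $T_e=0$, the only nodes are
constants, and this is clear.) A run in $D$ exits by disagreement, so $\Ag_e(n_e)$
fails for it. Hence $\Psi$ is satisfiable.
\end{proof}

\subsection{Trace Equivalence is coNP-Complete}

\begin{prop}\label{main}
Trace inclusion and trace equivalence of protocols modulo $\E$ are decidable, and
are coNP-complete. The upper bound holds with $\Sigma_0$ and $R$ as part of the
input.
\end{prop}
\begin{proof}
The guesses of $\A$ have polynomial size, the formula $\Psi$ is computed in
polynomial time, and its satisfiability is in NP. With Proposition~\ref{correct},
this gives the upper bound.

For the lower bound, take a propositional formula in conjunctive normal form with
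variables $x_1,\dots,x_n$, and a constant $c$. Let $\PP$ consist of the single run
$\inp_d(x_1)\cdots\inp_d(x_n)\,\outp_d(c)$. For each clause, let $\QQ$ contain the
same run with the following tests before the output: $[x_i\ne c]$ for each
positive literal $x_i$ of the clause, and $[x_i=c]$ for each negative literal
$\neg x_i$. Read $x_i$ as true when its value is $c$. A run of $\QQ$ then accepts
exactly when its clause is false. So $\QQ\sqsubseteq\PP$ always holds, and
$\PP\sqsubseteq\QQ$ holds exactly when the formula is unsatisfiable.
\end{proof}

Listing the runs of a process, as in Section~\ref{prelim}, costs one exponential.

\begin{cor}\label{processes}
Trace equivalence of replication-free processes of the applied pi calculus modulo
$\E$ is decidable in coNEXPTIME. \qed
\end{cor}

This is the bound that is known to be optimal for subterm destructor systems
without any algebraic operator~\cite{CKR18}.

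\begin{rem}
None of our transformations of programs introduces a new form of operation. The
results therefore hold also when $\oplus$ is dropped from the theory, or $\exp$,
or both $\exp$ and the product; the algorithm then guesses only the remaining
forms. In the last case no value is a product. Two runs then agree exactly when
they satisfy the same equalities between nodes, so Lemma~\ref{witness} does not
need the product symbol. In particular, trace equivalence is decidable for XOR
together with any subterm convergent system.
\end{rem}

\subsection{An Illustrative Example}

Let $\mathsf n$ be a name, and consider the runs
\begin{align*}
 \rho_0&=\inp(x)\ \outp(\mathsf n)\ \inp(y)\ [y=\mathsf n\cdot\mathsf n],\\
 \rho_1&=\inp(x)\ \outp(\mathsf n\cdot x)\ \inp(y)\ [y=\mathsf n\cdot\mathsf n].
\end{align*}
Their frames are statically equivalent for all inputs, because $\mathsf n$ masks
$x$. Take the program that starts from a constant $\nu_1=c$, sends
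$\nu_2=\nu_1^{\,p}$, receives $\nu_3$, and sends $\nu_4=\nu_1^{\,q}\nu_3^{\,r}$.
We look for a solution in which $\nu_2$ is a product different from $1$. Then
\[
 X_2^0=X_2^1=p[c],\qquad X_4^0=q[c]+r[\mathsf n],\qquad
 X_4^1=(q+pr)[c]+r[\mathsf n].
\]
The test of run $1$ is the equation $X_4^1-2[\mathsf n]=0$, which is quadratic in
$p,q,r$. But the runs agree on the first three nodes, and
$U_3^1=\varepsilon_3-Z_2$ satisfies $\ev_1(U_3^1)=[\mathsf n]$. So the test says
that $\ev_1$ vanishes on $Y=Z_4-2\varepsilon_3+2Z_2$. Transferred to run $0$, it
becomes
\[
 X_4^0-2[\mathsf n]+2X_2^0=0,\qquad\text{that is,}\qquad r=2\ \text{ and }\ q+2p=0 .
\]
The test of run $0$ requires $r=2$ and $q=0$. The values $p=2$, $q=0$, $r=2$
satisfy the latter and violate the former. Accordingly, an intruder who sends
$c^2$ and then the square of the output is accepted by $\rho_0$ and rejected by
$\rho_1$.

\section{Conclusion}

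We have shown that trace equivalence for a bounded number of sessions is decidable
modulo XOR, Diffie--Hellman exponentiation with an Abelian group of exponents, and
any subterm convergent system. Disequality tests and nondeterminism are allowed.
Both levels of the procedure rest on following a run only as long as it agrees
with the reference run. At the structural level this lets us delete or replace a
node in all runs at once. At the element level it lets us move every equation to
the reference run, where it is linear.

Some questions are left untouched. We have not treated labelled bisimilarity, in
which the intruder's recipes depend on the opponent's choices. The theory $\E$
does not let exponentiation distribute over products, and has no homomorphic or
chaining operators. Such operators can create many new components in one step, so
Lemma~\ref{onestep} fails for them. Finally, the algorithm $\A$ relies on guessing,
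and is meant to establish decidability and complexity. It would be useful to know
whether the bound of Proposition~\ref{short} yields a stopping criterion for
practical procedures such as that of~\cite{BDGK17}.

\section*{Appendix-1: On the Algebra of Messages}

\noindent\textbf{Lemma A.} \emph{The set $\M$ is the free $\E$-algebra over the
atoms. In particular, two ground terms are equal modulo $\E$ if and only if they
have the same value in $\M$.}

\begin{proof}
Identify a non-sum $a$ with the set $\{a\}$, and a non-product $a$ with the formal
product $a^1$. Then $\M$ is the set of all finite sets of non-sums, and we let
$\oplus$ be symmetric difference. It is also the free Abelian group on the
non-products, which defines $\cdot$, ${}^{-1}$ and $1$. Put
$\exp(b\uparrow u,v)=b\uparrow(u\cdot v)$, where $b$ is not a power. The equations
of $\E$ for these symbols clearly hold.

Now regard the messages that are not applications as free constants. Then $\M$ is
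the set of $R$-normal terms over them. Define $f(a_1,\dots,a_p)$ to be the normal
form of that term. Since $R$ is convergent, this makes $\M$ a model of $R$. Since
$R$ is a subterm system, the normal form is reached by at most one rewrite step, at
the root.

Each message can be spelled out as a ground term whose value is that message. The
definitions above use only equations of $\E$. So, by induction, every ground term
is equal modulo $\E$ to the spelling of its value. Terms with equal values are
therefore equal modulo $\E$, and the converse holds because $\M$ is a model.
\end{proof}

\section*{Appendix-2: Replacing a Component by a Constant}

\noindent\textbf{Lemma B.} \emph{Let $m$ be a message that is not an atom, and let
$c$ be a constant that does not occur in $m$. There is a map $\delta$, defined on
the messages in which $c$ does not occur, with the following properties.}
\begin{enumerate}
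\item[(i)] \emph{It is injective, it fixes the atoms, and $\delta(m)=c$.}
\item[(ii)] \emph{Suppose that $m$ is not a product, or that no $a_i$ is $m$. Then
  $\prod_i\delta(a_i)^{z_i}=1$ if and only if $\prod_i a_i^{z_i}=1$.}
\item[(iii)] \emph{Let $a\ne m$ be the result of an operation on arguments $a_i$.
  Then $\delta(a)$ is the result of the same operation on the $\delta(a_i)$,
  provided that:}
  \begin{enumerate}
  \item[(a)] \emph{if $m$ is a sum and the own kind of the operation is sum, no
    argument is $m$;}
  \item[(b)] \emph{if $m$ is a product and the own kind is product or power, none
    of $a_1,\dots,a_p$ is $m$; and if $m$ is a power and the own kind is power,
    $a_0\ne m$;}
  \item[(c)] \emph{if the operation reduces, it does so by a rule $l\to r$ and a
    substitution $\theta$ such that $m\ne l'\theta$ for each proper non-variable
    subterm $l'$ of $l$, and $m$ is not a subterm of $r$ when $r$ is ground.}
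  \end{enumerate}
\end{enumerate}

\begin{proof}
Put $\delta(m)=c$, and let $\delta$ fix the atoms. For any other message, apply
$\delta$ to its components and rebuild the message with the operations of $\M$.
Let $\eta$ be the endomorphism of $\M$ that sends $c$ to $m$ and fixes the other
atoms; it exists by Lemma~A. By induction $\eta(\delta(a))=a$, which proves (i).

We claim that for $a\ne m$, the message $\delta(a)$ has the kind of $a$, and is
obtained from $a$ by formally replacing each component by its image. We use
induction on $a$. By the induction hypothesis and injectivity, distinct summands go
to distinct non-sums, distinct factors go to distinct non-products, and a base goes
to a non-power. This settles sums, products and powers. Let
$a=f\langle a_1,\dots,a_p\rangle$, and suppose that
$f(\delta(a_1),\dots,\delta(a_p))$ were an instance $l\theta$ of a left-hand side.
By the induction hypothesis, every application matched by a proper non-variable
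subterm of $l$ is the image of an application with the same symbol. So $a$ would be
the instance of $l$ under $\eta\circ\theta$, which is impossible. The claim
follows.

For a message $u$, let $\delta^{\times}(u)$ be obtained by applying $\delta$ to
each factor of $u$. By the claim, $\delta$ maps non-products injectively to
non-products. So $\delta^{\times}$ is an injective group homomorphism. It coincides
with $\delta$, except at $m$ when $m$ is a product. This proves (ii), and proves
(iii) for operations of kind product. The same argument with summands proves (iii)
for operations of kind sum.

Next consider $a=\exp(a_0,v)$, where $v=\prod_{i\geq1}a_i^{z_i}$ and
$a_0=b\uparrow u$ with $b$ not a power. By (b), we have
$\prod_{i\geq1}\delta(a_i)^{z_i}=\delta^{\times}(v)$. We also have
$\delta(a_0)=\delta(b)\uparrow\delta^{\times}(u)$. This is trivial if $u=1$, and
otherwise holds because $a_0$ is a power, hence different from $m$ by (b). The
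message $\delta(b)$ is not a power. So the operation on the images yields
$\delta(b)\uparrow\delta^{\times}(u\cdot v)$. If $u\cdot v=1$, this is
$\delta(b)=\delta(a)$. Otherwise $a$ is the power $b\uparrow(u\cdot v)$, and the
result is $\delta(a)$ because $a\neq m$.

Finally, consider $a=f(a_1,\dots,a_p)$. If the operation does not reduce, the
assertion is the definition of $\delta(a)$. Suppose that it reduces as in (c). By
the claim, $\delta(l'\theta)$ is the instance of $l'$ under $\delta\circ\theta$,
for every proper subterm $l'$ of $l$. So the operation on the images reduces by the
same rule, and yields the instance of $r$ under $\delta\circ\theta$. This is
$\delta(r\theta)=\delta(a)$, since $r$ is either a proper subterm of $l$ or a
ground term fixed by $\delta$.
\end{proof}

\end{document}
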